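# A one-page proof of Trahtman's bound for aperiodic automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trahtman proved that every synchronizing aperiodic automaton with $n$ states has a reset word of length at most $n(n-1)/2$. We give a short, self-contained proof. It is a single induction, with no reduction to the strongly connected case, no preliminary proof of synchronizability, and no comparison of minimal and maximal states. The proof also shows that, for every $n$, the largest reset threshold of an $n$-state aperiodic automaton is attained by one with a zero.

## 1. Introduction

Automata are finite, complete and deterministic. We write $Q$ for the state set and $qw$ for the state reached from $q$ by the word $w$.

- A *reset word* is a word $w$ with $|Qw|=1$. An automaton $\mathcal A$ that has one is *synchronizing*, and the least length of a reset word is its *reset threshold* $\operatorname{rt}(\mathcal A)$.
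- As in [5], a *sink* is a state reachable from every state. A *zero* is a state fixed by every letter.
- An automaton is *aperiodic* if its transition monoid has no nontrivial subgroup. Equivalently, for every state $q$ and word $s$, the sequence $q,qs,qs^2,\dots$ is eventually constant.

**Theorem 1** (Trahtman [5]). *An aperiodic automaton with $n$ states has a sink if and only if it has a reset word of length at most $n(n-1)/2$.*

In particular, synchronizing aperiodic automata satisfy the bound $(n-1)^2$ of the Černý conjecture (see [2, 8]).

### Previous results

Volkov's list of results [9, item B2] records $n(n-1)/2$ as the upper bound for this class. Trahtman [6] later stated the slightly smaller bound $(n-1)^2/2$ for $n>2$. For strongly connected aperiodic automata, Volkov [7] proved the bound $\lfloor n(n+1)/6\rfloor$. We do not reprove these two refinements. The best known lower bound is $n+\lfloor n/2\rfloor-2$, which follows from work of Ananichev [1]. Rystsov [4, Theorem 6.1] proved the upper bound $n(n-1)/2$ for all synchronizing automata with a zero.

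To my knowledge, the existing proofs of Theorem 1 follow this plan (see [5, 7] and the summary in [9]).

1. Reduce to strongly connected automata, using Rystsov's bound for the states that are not sinks.
2. Obtain a partial order preserved by the letters from a minimal family of pairs of states.
3. Collapse a component of the order by sending its minimal states to maximal ones, or conversely, according to which are fewer. This uses strong connectivity.
4. Apply induction to the quotient by the components.

Grech and Kisielewicz [3] extend this method to a wider class, with the bound $(n-1)^2$.

### What is new

We replace steps 1 and 3 by one observation. View the pairs in step 2 as arcs, and let $T$ be the set of all their tails. *The two ends of an arc have merged as soon as its tail leaves $T$.* It is therefore enough to drive every state of $T$ out of $T$, which Rystsov's greedy argument does. Requiring the heads of the arcs to be sinks makes this possible without strong connectivity.

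The ideas behind the two lemmas below are known, and we prove both in full. Lemma 1 is Rystsov's argument [4]; a similar greedy argument is applied to the extremal states of an order in [3, 7]. Lemma 2 is Trahtman's shortest-cycle argument [5], with condition (b) added. Induction on a quotient is also from [5].

The same observation gives the following result, which appears to be new.

**Theorem 2.** *Let $\alpha(n)$ be the largest reset threshold of a synchronizing aperiodic automaton with $n$ states, over any finite alphabet. Let $\alpha_0(n)$ be the largest among those that have a zero. Then $\alpha(n)=\alpha_0(n)$ for all $n$.*

## 2. Proof of Theorem 1

Say that a word $v$ *clears* a set $T\subseteq Q$ if, for every $p\in T$, some prefix $w$ of $v$ has $pw\notin T$.

**Lemma 1.** *If some sink lies outside $T$, then $T$ is cleared by a word of length at most $1+2+\dots+|T|$.*

*Proof.* Put a token on each state of $T$. Tokens move as letters are read, and a token is removed when it leaves $T$. Suppose that $k\ge1$ states are occupied. Take a shortest path from an occupied state to $Q\setminus T$; one exists because of the sink. Its inner vertices are distinct unoccupied states of $T$, so its length is at most $|T|-k+1$. Reading its label lowers the number of occupied states. Repeat until no token is left. Each value $k=|T|,\dots,1$ occurs at most once, which gives the bound. ∎

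An *arc* is an ordered pair $(p,q)$ of distinct states, with *tail* $p$ and *head* $q$.

**Lemma 2.** *An aperiodic automaton with a sink and at least two states has a nonempty set $E$ of arcs such that*

- (a) *for every $(p,q)\in E$ and every word $w$, either $pw=qw$ or $(pw,qw)\in E$;*
- (b) *the head of every arc of $E$ is a sink;*
- (c) *$E$ has no directed cycle.*

*Proof.* Words map sinks to sinks, so the set of all arcs whose head is a sink is nonempty and satisfies (a) and (b). Let $E$ be a minimal nonempty set satisfying (a) and (b). For any $(p,q)\in E$, the arcs of the form $(pw,qw)$ make up a nonempty subset of $E$ satisfying (a) and (b), and hence all of $E$. So any arc of $E$ can be mapped to any other by a word.

Suppose that $E$ has a closed directed walk of positive length, and take a shortest one. There are no loops, so it begins with two arcs $(x,y),(y,z)$, where possibly $z=x$. Choose a word $s$ with $xs=y$ and $ys=z$. Since $x\ne xs$, aperiodicity gives a largest $k\ge0$ with $xs^k\ne xs^{k+1}$. Then
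$$xs^k\ne ys^k=zs^k .$$
Apply $s^k$ to the walk and delete the steps whose ends merge. By (a), the result is a closed walk in $E$. The first step survives and the second does not, so this walk is shorter and still has positive length, a contradiction. ∎

*Proof of Theorem 1.* The target state of a reset word is a sink. We prove the converse by induction on $n$. For $n=1$, take the empty word.

For $n\ge2$, take $E$ from Lemma 2. Let $r$ be the number of connected components of the graph $(Q,E)$, ignoring directions and counting isolated states. Since $E$ is nonempty, $r<n$.

By (a), each letter maps each component into a component. The components are thus the states of a quotient automaton $\mathcal B$, which inherits aperiodicity and a sink. By induction, some word $u$ of length at most $1+\dots+(r-1)$ maps $Q$ into one component.

Let $T$ be the set of tails of arcs of $E$. By (c), if we follow arcs from any state for as long as possible, we stop outside $T$. So every component contains a state outside $T$, and $|T|\le n-r$. If we start at a tail, we stop at a head, so by (b) some sink lies outside $T$. By Lemma 1, some word $v$ of length at most $1+\dots+(n-r)$ clears $T$.

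Let $(p,q)\in E$, and let $w$ be a prefix of $v$ with $pw\notin T$. Then $(pw,qw)\notin E$, so $pw=qw$ by (a), and hence $pv=qv$. Thus $v$ is constant on every component. Therefore $uv$ is a reset word, and
$$|uv|\le\bigl(1+\dots+(r-1)\bigr)+\bigl(1+\dots+(n-r)\bigr)\le 1+\dots+(n-1)=\frac{n(n-1)}2 .\qquad ∎$$

## 3. Proof of Theorem 2

This section is not needed for Theorem 1. We first show that
$$\alpha_0(i)+\alpha_0(j)\le\alpha_0(i+j-1)\qquad(i,j\ge1).\tag{1}$$
Take automata attaining $\alpha_0(i)$ and $\alpha_0(j)$, with disjoint state sets and disjoint alphabets. Identify their zeros, and let the letters of each fix all states of the other. A word acts on each part as its subsequence of letters from that part's alphabet does. Hence the new automaton is aperiodic, and a word resets it exactly when both subsequences reset their parts. The reset thresholds therefore add, which proves (1). In particular, $\alpha_0$ is nondecreasing.

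Clearly $\alpha_0(n)\le\alpha(n)$. We prove the reverse inequality by induction on $n$; both sides vanish for $n=1$. Let $\mathcal A$ be a synchronizing aperiodic automaton with $n\ge2$ states, and take $r$, $\mathcal B$ and $T$ from the proof of Theorem 1.

Define an automaton $\mathcal A_T$ on $T\cup\{0\}$, where $0$ is a new zero. Keep the transitions of $\mathcal A$ inside $T$, and redirect to $0$ those that leave $T$. The orbit of a state of $T$ under the powers of a word either reaches $0$ or agrees with its orbit in $\mathcal A$. So $\mathcal A_T$ is aperiodic. Its reset words are exactly the words that clear $T$.

We saw above that such words exist and that each of them is constant on every component. Using the induction hypothesis, the bound $|T|\le n-r$, and (1), we obtain
$$\operatorname{rt}(\mathcal A)\le\operatorname{rt}(\mathcal B)+\operatorname{rt}(\mathcal A_T)\le\alpha_0(r)+\alpha_0(n-r+1)\le\alpha_0(n).\qquad ∎$$

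The standard reduction [8, Lemma 3.3] requires bounds both for strongly connected automata and for automata with a zero. Theorem 2 shows that, for aperiodic automata, the second kind suffices. Any improved bound for aperiodic automata with a zero, over arbitrary alphabets, holds unchanged for all synchronizing aperiodic automata.
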